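\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ddc}{dd^c}
\newcommand{\Sing}{\operatorname{Sing}}

\title{Minimal foliations with leaves of higher dimension and no pluriharmonic current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q\geq 2$ and $k\geq 2q$ we construct, on every projective manifold of dimension $k$, a holomorphic foliation of dimension $q$ whose leaves are all dense and Kobayashi hyperbolic. It has no tangent algebraic curve outside its singular set and no directed positive pluriharmonic current. This solves a problem of Dinh and Sibony in that range of dimensions. We also show that the embedding dimension $2n+1$ found by Forn\ae ss, Sibony and Wold is optimal for every projective limit of dimension $n$.
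\end{abstract}

\maketitle

\section{Introduction}

Laminations and foliations by Riemann surfaces are surveyed by Ghys \cite{Gh} and by Forn\ae ss--Sibony \cite{FS}. On a compact manifold they always direct a positive $\ddc$-closed current \cite{BS}, and their ergodic theory is built on this fact. Much less is known when the leaves have higher dimension. Forn\ae ss, Sibony and Wold \cite{FSW} point out the shortage of examples. They show that a product of two generic foliations on $\PP^2\times\PP^2$ directs no positive $\ddc$-closed current, and they embed projective limits of dimension $n$ in $\PP^{2n+1}$.

On projective space, the familiar foliations of higher dimension tend either to be given by closed forms or to have leaves swept out by algebraic curves. Dinh and Sibony \cite[Problem 10.2]{DS} ask for non-elementary foliations of $\PP^k$, with leaves of dimension larger than one, such that no leaf contains a compact curve. We take this in the strong sense in which the curve is allowed to pass through singular points.

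We call a foliation of codimension $c$ \emph{elementary} if a rational $c$-form $\eta$ defining it satisfies $d\eta=\beta\wedge\eta$ for a closed rational $1$-form $\beta$. This does not depend on the choice of $\eta$. It includes foliations given by closed forms, possibly after multiplication by integrating factors $\exp\int\beta$.

\begin{thm}\label{main}
Let $q\geq 2$ and let $Y$ be a connected projective manifold of dimension $k\geq 2q$, for instance $\PP^k$. There is a holomorphic foliation $\F$ of dimension $q$ on $Y$ with the following properties.
\begin{itemize}
\item[(a)] Every algebraic curve, and every nonconstant entire curve, which is tangent to $\F$ is contained in $\Sing\F$.
\item[(b)] Every leaf is Kobayashi hyperbolic and dense in $Y$.
\item[(c)] No nonempty Zariski open subset of $Y\setminus\Sing\F$ carries a nonzero positive $\ddc$-closed current of bidimension $(q,q)$ directed by $\F$.
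\item[(d)] $\F$ is not elementary.
\end{itemize}
\end{thm}

No assumption on the mass is made in (c). The case $q=1$ of (a) and (b) on $\PP^k$ is due to Loray--Rebelo \cite{LR} and Brunella \cite{Br}, and their foliations are our building blocks. The use of products comes from \cite{FSW}. Pulling back by a general rational map is a classical device, see \cite{CLE}.

In section 2 we study currents on products. The argument in \cite{FSW} relies on the uniqueness of the harmonic current in $\PP^2$. We replace it by a Liouville lemma which holds in all dimensions.

In section 3 we prove Theorem \ref{main}. We also obtain a weaker answer to the problem of Dinh and Sibony in every codimension at least two.

In section 4 we show that no projective limit of dimension $n$ embeds in $\PP^{2n}$. No transverse regularity is assumed.

These results fall short of the main questions of the subject. Our foliations have dense leaves, so they do not bear on the existence of exceptional minimal sets. We also leave open the case of codimension one in the problem of Dinh and Sibony, and the strong form (a) when $k<2q$.

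\section{Pluriharmonic currents on products}

\subsection{Preliminaries}

Leaves are always taken in the complement of the singular set. Consider a flow box of a holomorphic foliation of dimension $q$, with coordinates $z\in\C^q$ along the plaques and $t$ transverse to them. A current $S$ of order zero and bidimension $(q,q)$ is \emph{directed} if $S\wedge dt_j=S\wedge d\bar t_j=0$ for all $j$. Equivalently,
$$
S=\rho\,\prod_j i\,dt_j\wedge d\bar t_j ,
$$
where $\rho$ is a measure, viewed as a generalized function. We call $\rho$ the \emph{density} of $S$. A change of flow box multiplies it by a positive function of $t$.

Assume that $S$ is positive. Then $S$ is closed if and only if $\rho$ does not depend on $z$. We have $\ddc S\leq 0$ if and only if the matrix $(\partial^2\rho/\partial z_a\partial\bar z_b)$ is negative semidefinite. If $\ddc S=0$, then
\begin{equation}\label{local}
\rho=h_t(z)\,d\lambda(z)\,d\mu(t),
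\end{equation}
where $\lambda$ is Lebesgue measure, $\mu$ is a positive measure on the transversal, and each $h_t$ is a positive pluriharmonic function; see \cite[Proposition 1]{FSW}.

\begin{defn}
A foliation $\G$ by curves on $\PP^n$, $n\geq2$, is \emph{admissible} if its singular set $E$ is finite, all its leaves are dense, and it directs no nonzero positive closed current on $\PP^n\setminus E$.
\end{defn}

The set $E$ is never empty. A positive closed current of bidimension $(1,1)$ on $\PP^n\setminus E$ has finite mass by Lemma \ref{points} below, so it extends to a closed current on $\PP^n$ by the Skoda--El Mir theorem. Conversely, a positive closed current of this bidimension on $\PP^n$ gives no mass to $E$. It is therefore immaterial whether we work on $\PP^n$ or on $\PP^n\setminus E$.

\begin{prop}
Admissible foliations exist on $\PP^n$ for every $n\geq 2$.
\end{prop}

\begin{proof}
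Fix a degree $d\geq2$. We use three known results. There is a nonempty open set of foliations of degree $d$ with finitely many singular points and all leaves dense \cite{LR}. The foliations with only hyperbolic singular points form an open dense set \cite{LS}. A foliation with only hyperbolic singular points and no invariant algebraic curve directs no positive closed current \cite{Br}. Since a foliation with dense leaves has no invariant algebraic curve, every foliation in both open sets is admissible.
\end{proof}

\subsection{A Liouville lemma}

Let $\omega$ be the Fubini--Study form. The proof of finiteness of the mass in the next lemma follows that of the last lemma in section 4 of \cite{FSW}.

\begin{lemma}\label{points}
Let $E\subset\PP^n$ be finite, and let $S$ be a positive current of bidimension $(1,1)$ on $\PP^n\setminus E$ with $\ddc S\leq0$. Then $S$ has finite mass and $\ddc S=0$. Moreover, if $R$ is a current on $\PP^n\setminus E$ with $0\leq R\leq CS$ and $\ddc R\geq0$, then $\ddc R=0$.
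\end{lemma}

\begin{proof}
Fix a smooth convex function $m$ on $\mathbb R$ with $m(s)=0$ for $s\leq 1/4$ and $m(s)=s-1/2$ for $s\geq 3/4$. Then $0\leq m'\leq1$.

Take coordinates $x$ centered at a point of $E$, and a cutoff function $\sigma\geq0$ which equals $1$ on $\{|x|\leq1\}$ and is supported in $\{|x|<2\}$. The function $\varphi_\epsilon=\epsilon\, m(|x|^2/\epsilon)$ is nonnegative and plurisubharmonic. It vanishes near $0$ and equals $|x|^2-\epsilon/2$ for $|x|^2\geq\epsilon$. Since $\langle S,\ddc(\sigma\varphi_\epsilon)\rangle\leq0$, we get
$$
\int_{\epsilon<|x|^2<1}S\wedge\ddc|x|^2\leq
\Big|\int_{1\leq|x|\leq2}S\wedge\ddc(\sigma\varphi_\epsilon)\Big| .
$$
The right side is bounded as $\epsilon\to0$. Hence the mass $\|S\|$ is finite.

Choose a smooth function $u\leq0$ on $\PP^n\setminus E$ which tends to $-\infty$ at $E$ and satisfies $\ddc u\geq-\omega$. A small multiple of $\sum_{p\in E}\log(\|x\wedge p\|/\|x\|\|p\|)$ will do. Put $\psi_j=2m(1+u/j)$. These functions take values in $[0,1]$, have compact support in $\PP^n\setminus E$, and tend pointwise to $1$. By convexity of $m$,
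$$
\gamma_j:=\ddc\psi_j+\frac2j\,\omega\geq0 .
$$
Therefore $0\leq\langle-\ddc S,\psi_j\rangle\leq 2\|S\|/j$, and Fatou's lemma gives $\ddc S=0$. It follows that $\langle S,\gamma_j\rangle=2\|S\|/j$, and so
$$
0\leq\langle\ddc R,\psi_j\rangle\leq\langle R,\gamma_j\rangle\leq\frac{2C\|S\|}{j}.
$$
Fatou's lemma now gives $\ddc R=0$.
\end{proof}

\begin{lemma}\label{liouville}
Let $\G$ be admissible, and let $S$ be a directed positive $\ddc$-closed current on $\PP^n\setminus E$. Let $A$ be a directed complex current of order zero on $\PP^n\setminus E$. Assume that there is a constant $C$ such that, in every flow box, the densities $\alpha$ of $A$ and $\rho$ of $S$ satisfy
$$
|\alpha|\leq C\rho,\qquad \frac{\partial\alpha}{\partial\bar z}=0 .
$$
Then $A=0$.
\end{lemma}

\begin{proof}
Write $\rho$ as in \eqref{local}. Then $\alpha=f_t(z)\,d\lambda\,d\mu$, where $f_t$ is holomorphic for $\mu$-almost every $t$. The densities $|\alpha|$ define a directed positive current $R\leq CS$. Since $|f_t|$ is subharmonic, $\ddc R\geq0$. By Lemma \ref{points}, $\ddc R=0$, so $|f_t|$ is harmonic for almost every $t$. Off the zeros of $f_t$ we have $\Delta|f_t|=|f_t'|^2/|f_t|$, hence $f_t$ is constant. Thus $R$ is closed, and $R=0$ because $\G$ is admissible.
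\end{proof}

\subsection{Products}

Let $q\geq2$. For $a=1,\dots,q$ let $\G_a$ be an admissible foliation on $\PP^{n_a}$ with singular set $E_a$. Put
$$
P=\prod_{a}\PP^{n_a},\qquad M=\prod_a(\PP^{n_a}\setminus E_a),\qquad \G=\G_1\times\dots\times\G_q .
$$
Locally $\G$ is defined by a $q$-vector field $v_1\wedge\dots\wedge v_q$ whose zero set is $P\setminus M$. This set has codimension at least two, so it is exactly the singular set of $\G$. The leaves of $\G$ are products of leaves, and they are dense.

\begin{thm}\label{product}
Let $S$ be a positive current of bidimension $(q,q)$ on $M$, directed by $\G$, with $\ddc S\leq0$. Then $S=0$.
\end{thm}

\begin{proof}
We use products of flow boxes, with coordinates $(z_a,t_a)$ in the $a$-th factor and with $z_a$ in a disc. Fix such boxes in the factors $2,\dots,q$. For a smooth function $\psi$ with compact support in their product, let $S_\psi$ be the direct image of
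$$
S\wedge\psi\prod_{a\geq2}i\,dz_a\wedge d\bar z_a
$$
under the first projection. This is a current of bidimension $(1,1)$ on all of $\PP^{n_1}\setminus E_1$, directed by $\G_1$. Up to a constant, its density is obtained by integrating $\psi\rho$ over the variables of the other factors, where $\rho$ is the density of $S$.

If $\psi\geq0$, then $S_\psi$ is positive and $\ddc S_\psi\leq0$. By Lemma \ref{points}, $\ddc S_\psi=0$. As $\psi$ and the boxes are arbitrary, $\partial^2\rho/\partial z_1\partial\bar z_1=0$. The same holds for each $z_a$. A semidefinite matrix of measures with zero diagonal vanishes, so $\ddc S=0$ and $\rho$ has the form \eqref{local}.

Now fix $\psi\geq0$ and put $A=-S_{\partial\psi/\partial z_2}$. The density of $A$ is obtained by integrating $\psi\,\partial\rho/\partial z_2$. It is holomorphic in $z_1$, because
$$
\frac{\partial^2h_t}{\partial\bar z_1\partial z_2}=0 .
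$$
Each $h_t$ is positive and harmonic in $z_2$ on the whole disc. Harnack's inequality therefore gives $|\partial h_t/\partial z_2|\leq Ch_t$ on the support of $\psi$, with a constant $C$ that does not depend on the box chosen in the first factor. So Lemma \ref{liouville} applies to $A$ and $S_\psi$, and $A=0$.

It follows that $\rho$ does not depend on $z_2$. Exchanging the first two factors, we see that it does not depend on $z_1$. Thus $S_\psi$ is closed for every $\psi\geq0$, and it vanishes because $\G_1$ is admissible. Hence $S=0$.
\end{proof}

\section{Construction of the foliations}

\subsection{A map with finite fibers}

Let $Y$ be as in Theorem \ref{main}. Write $k=n_1+\dots+n_q$ with all $n_a\geq2$; this is where we need $k\geq2q$. Let $L$ be the $k$-th power of a very ample line bundle. Sections of $L$ then take arbitrarily prescribed values at any $k+1$ distinct points.

For each $a$ choose general sections $s_{a,0},\dots,s_{a,n_a}$ of $L$. Their common zero set $B_a$ has dimension $k-n_a-1$. Put $B=\bigcup_aB_a$ and
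$$
\pi_a=[s_{a,0}:\dots:s_{a,n_a}],\qquad \pi=(\pi_1,\dots,\pi_q):Y\setminus B\to P .
$$
For $p\in\PP^{n_a}$ let $V_{a,p}=\pi_a^{-1}(p)\cup B_a$, where $\pi_a$ is considered on $Y\setminus B_a$.

\begin{lemma}\label{finite}
All fibers of $\pi$ are finite. For general $p\in\PP^{n_a}$, the points where $\pi$ is defined and locally biholomorphic are dense in $V_{a,p}$.
\end{lemma}

\begin{proof}
Fix distinct points $x_0,\dots,x_k$ of $Y$. The requirement that $\pi_a$ be defined at these points and take the same value at all of them has codimension $kn_a$ in the space of choices of the sections. For all $a$ together the codimension is $k^2$. The tuples $(x_0,\dots,x_k)$ form a variety of dimension $k(k+1)$. So, for general sections, the tuples of distinct points lying in one fiber of $\pi$ form a set of dimension at most $k$. A curve in a fiber would give such a set of dimension $k+1$. This proves the first assertion.

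In particular $\pi$ is dominant. Let $Z$ be the union of $B$ and the ramification locus of $\pi$, so that $\dim Z\leq k-1$. For general $p$, the set $Z\cap\pi_a^{-1}(p)$ has dimension at most $k-1-n_a$, and so does $B_a$. But $V_{a,p}$ is defined by $n_a$ equations, so each of its components has dimension at least $k-n_a$. Hence $V_{a,p}\setminus Z$ is dense in $V_{a,p}$.
\end{proof}

We move each $\G_a$ by a general automorphism of $\PP^{n_a}$, so that Lemma \ref{finite} applies to all $p\in E_a$. We define $\F$ to be the saturated pull-back of $\G$ by $\pi$, and we put $\Omega=Y\setminus\Sing\F$.

If $p\in E_a$, then $\F$ is singular at every point of $V_{a,p}$ where $\pi$ is locally biholomorphic. By density, $V_{a,p}\subset\Sing\F$. Since $E_a$ is not empty, we conclude:
\begin{equation}\label{omega}
B\subset\Sing\F,\qquad \pi(\Omega)\subset M .
\end{equation}
The differential of $\pi$ sends $T\F$ into $T\G$ on a dense subset of $\Omega$, hence on all of $\Omega$. So $\pi$ maps each leaf of $\F$ holomorphically, with finite fibers, into a leaf of $\G$.

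Finally, choose an algebraic hypersurface $W\subset P$ containing $P\setminus M$ such that
$$
\pi:Y':=\pi^{-1}(P\setminus W)\to P\setminus W
$$
is a finite unramified covering. Then $Y'$ is a connected dense open subset of $\Omega$. We are free to enlarge $W$. Since the leaves of $\G$ are dense, $W$ contains no leaf, and therefore no plaque.

\subsection{The leaves}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\Gamma$ be $\C$ or a compact Riemann surface. Let $f:\Gamma\to Y$ be holomorphic and tangent to $\F$, with image not contained in $\Sing\F$. By \eqref{omega}, $\pi_a\circ f$ is defined off a discrete set. It extends to a holomorphic map $\Gamma\to\PP^{n_a}$ tangent to $\G_a$. If this map were nonconstant, its current of integration or one of its Ahlfors currents would be a nonzero positive closed current directed by $\G_a$. So $\pi\circ f$ is constant, and $f$ is constant by Lemma \ref{finite}.
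\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The argument just given shows that the leaves of $\G_a$ are covered by the disc. Hence the leaves of $\G$ are Kobayashi hyperbolic. Let $\ell$ be a leaf of $\F$, and let $\Lambda$ be the leaf of $\G$ containing $\pi(\ell)$.

Let $x\neq y$ be points of $\ell$. Choose a small sphere $\Sigma$ around $x$ in $\ell$ which separates $x$ from $y$ and does not meet the fiber of $\pi$ through $x$. Every chain of discs from $x$ to $y$ crosses $\Sigma$, and $\pi$ does not increase Kobayashi distances. Thus
$$
d_\ell(x,y)\geq d_\Lambda(\pi(x),\pi(\Sigma))>0,
$$
and $\ell$ is hyperbolic.

The map $\ell\to\Lambda$ is open, because it has finite fibers and the dimensions agree. So $\ell$ meets $Y'$. Let $K$ be the closure of $\ell\cap Y'$ in $Y'$. It is a nonempty union of leaves of $\F|_{Y'}$. For $y\in P\setminus W$ let $\nu(y)$ be the number of points of $K$ over $y$.

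The function $\nu$ is upper semicontinuous. If $\Lambda'$ is any leaf of $\G$, then $\Lambda'\setminus W$ is connected and dense, and path lifting shows that $\nu$ is constant on it. Hence each closed set $\{\nu\geq j\}$ is either empty or all of $P\setminus W$. So $\nu$ is constant. A closed subset of a finite covering which has a constant number of points in each fiber is open. As $Y'$ is connected, $K=Y'$, and $\ell$ is dense.
\end{proof}

\subsection{The currents}

The direct image of a current by $\pi$ is at first defined only outside $W$, and it may have logarithmic poles along $W$. This is why Theorem \ref{product} was stated with an inequality.

\begin{lemma}\label{extension}
Let $S$ be a positive $\ddc$-closed current of bidimension $(q,q)$ on $P\setminus W$, directed by $\G$. Then $S$ has locally finite mass in $M$, and its extension $\widetilde S$ by zero satisfies $\ddc\widetilde S\leq0$ on $M$.
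\end{lemma}

\begin{proof}
Take a flow box $\{|z|<5\}\times\mathcal T$ centered at a point of $W\cap M$. For each $t$, the set $W_t=\{z:(z,t)\in W\}$ is a proper analytic subset of the ball. After shrinking $\mathcal T$, we can find a small ball $D\subset\{|z|<1\}$ such that $D\times\mathcal T$ is relatively compact in $P\setminus W$.

Cover the complement of $W$ in the box by countably many smaller product boxes, and apply \eqref{local} in each. Choose one finite measure $\mu$ on $\mathcal T$ with respect to which all the resulting transverse measures are absolutely continuous. The local expressions then glue. We obtain $\rho=h_t(z)\,d\lambda\,d\mu$ outside $W$, where for $\mu$-almost every $t$ the function $h_t$ is nonnegative and pluriharmonic on $\{|z|<5\}\setminus W_t$.

Since $-h_t$ is bounded above, it extends plurisubharmonically across $W_t$. For $z\in D$ the ball of radius $3$ around $z$ contains $\{|z|<2\}$. The mean value inequality on these balls gives
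$$
\int_{|z|<2}h_t\,d\lambda\leq C\int_Dh_t\,d\lambda ,
$$
with $C$ independent of $t$. Integrating against $\mu$, we see that $S$ has finite mass in $\{|z|<2\}\times\mathcal T$. The sets $W_t$ have measure zero, so $\widetilde S$ has density $h_t\,d\lambda\,d\mu$ with $h_t$ plurisuperharmonic. Hence $\ddc\widetilde S\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $S$ be such a current on a Zariski open set $U\subset\Omega$. Enlarge $W$ so that $Y'\subset U$. The current $\pi_*(S|_{Y'})$ on $P\setminus W$ is positive, $\ddc$-closed and directed by $\G$. By Lemma \ref{extension} and Theorem \ref{product} it vanishes. So $S=0$ on $Y'$. By \eqref{local}, the support of $S$ is a union of plaques. Every plaque meets $Y'$, since $\pi$ is open on leaves. Therefore $S=0$.
\end{proof}

\subsection{Integrating factors}

The first assertion of the next lemma is a standard residue argument.

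\begin{lemma}\label{elementary}
An admissible foliation $\G_1$ on $\PP^n$ is not elementary. The same is true of the pull-back of a product $\G_1\times\mathcal H$ by a generically finite dominant rational map, where $\mathcal H$ is any foliation on a projective manifold.
\end{lemma}

\begin{proof}
Suppose that $\G_1$ is elementary. Lift to $\C^{n+1}$ and clear denominators. We get a homogeneous polynomial form $\eta$ which defines the lifted foliation and does not vanish on a hypersurface, and a closed rational $1$-form $\beta$, invariant under scaling, with $d\eta=\beta\wedge\eta$.

If $v$ is a local holomorphic vector field tangent to the foliation, then $i_vd\eta=\beta(v)\eta$. So $\beta(v)$ is holomorphic wherever $\eta\neq0$. Assume that $\beta$ has a pole of order $r\geq1$ along a hypersurface. Near a general point of it write $\beta=\gamma/f^r$, with $f$ a reduced equation. From $d\beta=0$ we get $df\wedge\gamma=0$ on $\{f=0\}$, so $\gamma$ is a nonzero multiple of $df$ there. Since $\gamma(v)=0$ on $\{f=0\}$, the hypersurface is invariant. This contradicts the density of the leaves.

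So $\beta$ is polynomial. Being invariant under scaling, it is zero, and $d\eta=0$. For the radial vector field $\xi$ we have $i_\xi\eta=0$, hence $\mathcal L_\xi\eta=0$. This is impossible for a nonzero homogeneous polynomial form of positive degree.

For the second assertion, let $\eta_1$ and $\eta_2$ be rational forms defining the two factors, and put $\eta=\eta_1\wedge\eta_2$. Suppose that $d\pi^*\eta=\beta\wedge\pi^*\eta$ with $\beta$ closed and rational, where $\pi$ is the given map. Averaging $\beta$ over the sheets of $\pi$ gives a closed rational form $\beta'$ on the product with $d\eta=\beta'\wedge\eta$. Contract this identity with a rational vector field $v$ on $\PP^n$ defining $\G_1$. We get $i_vd\eta_1=\beta'(v)\eta_1$.

Let $\beta_1$ be the restriction of $\beta'$ to a general slice $\PP^n\times\{y\}$. The form $d\eta_1-\beta_1\wedge\eta_1$ has top degree on $\PP^n$ and is annihilated by $i_v$, so it vanishes. Thus $\G_1$ is elementary, a contradiction.
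\end{proof}

This proves Theorem \ref{main}(d), and completes the proof of that theorem. In smaller codimension we have to allow an invariant hypersurface, as one does for logarithmic foliations.

\begin{thm}
Let $Y$ be a connected projective manifold of dimension $k$, and let $2\leq q\leq k-2$. There is a non-elementary foliation $\F$ of dimension $q$ on $Y$, with an invariant hypersurface $H$, such that every algebraic curve tangent to $\F$ lies in $H$ or in $\Sing\F$.
\end{thm}

\begin{proof}
Let $\G_1$ be admissible on $\PP^{k-q}$. Let $\mathcal H$ be the foliation on $\PP^q$ given in affine coordinates by $\sum_{j=1}^q\lambda_j\,dx_j/x_j$, where the $\lambda_j$ are linearly independent over $\mathbb Q$. The proof of Lemma \ref{finite} applies to these two factors and gives a map $\pi=(\pi_1,\pi_2)$ to $\PP^{k-q}\times\PP^q$. Let $\F$ be the pull-back of $\G_1\times\mathcal H$, with $\G_1$ in general position. It has dimension $q$, and it is not elementary by Lemma \ref{elementary}.

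Put $H=\{s_{2,0}\cdots s_{2,q}=0\}$. The pull-back of the logarithmic form vanishes on $T\F$ and has a nonzero residue along each component of $H$. So $H$ is invariant. We have $B_2\subset H$, and $B_1\subset\Sing\F$ as before.

Let $\Gamma$ be the normalization of a tangent algebraic curve which lies neither in $H$ nor in $\Sing\F$. As in the proof of Theorem \ref{main}(a), $\pi_1$ is constant on $\Gamma$. The functions $x_j\circ\pi_2$ are nonzero rational functions on $\Gamma$. Taking residues gives $\sum_j\lambda_j\operatorname{ord}_y(x_j\circ\pi_2)=0$ at every $y\in\Gamma$. Hence all these orders vanish, and $\pi_2$ is constant on $\Gamma$. This contradicts the finiteness of the fibers of $\pi$.
\end{proof}

\section{Embeddings of projective limits}

Let $X_{m+1}\to X_m$, $m\geq1$, be unramified coverings of degree at least two between compact connected complex manifolds of dimension $n\geq1$. Let $X_\infty$ be the projective limit, with projections $p_m:X_\infty\to X_m$. If $X_1$ is projective, then $X_\infty$ embeds in $\PP^{2n+1}$ by \cite[Theorem 2]{FSW}.

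The obstruction to lowering this dimension is the self-intersection of the invariant current. The idea goes back to Hurder--Mitsumatsu \cite{HM}. Kaufmann \cite{Ka} proved that a diffuse foliated cycle of a transversally Lipschitz lamination in a compact K\"ahler manifold has zero self-intersection; see \cite[Question 1.4]{Du} for the role of the regularity assumption. For projective limits this assumption can be dropped.

\begin{thm}
There is no continuous injective map $\Phi:X_\infty\to\PP^{2n}$ which is holomorphic on the leaves.
\end{thm}

\begin{proof}
Assume that $\Phi$ exists. Give $X_1$ a Hermitian metric, lift it to each $X_m$, and denote the distances by $d_m$. Let $D_m$ be the degree of $X_m\to X_1$, so that $D_m\to\infty$.

By \cite[Theorem 1]{FSW}, $X_\infty$ carries a positive closed current $T$ with full support and with $(p_m)_*T=[X_m]/D_m$. Let $\nu$ be its normalized trace measure. It projects to the normalized volume on each $X_m$. Normalize $\omega$ so that $\int_{\PP^{2n}}\omega^{2n}=1$. Since $\Phi$ is injective and holomorphic on leaves,
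$$
\delta:=\langle T,\Phi^*\omega^n\rangle>0 .
$$

Put $\Psi=\Phi\times\Phi$. By the Cauchy estimates, the pull-back of a smooth form by $\Psi$ is a test form on the lamination $X_\infty\times X_\infty$. For small $\epsilon>0$ let $\tau_\epsilon$ be a Thom form of the diagonal of $\PP^{2n}\times\PP^{2n}$, supported in its $\epsilon$-neighborhood. It is cohomologous to $\sum_j\omega_1^j\wedge\omega_2^{2n-j}$, where $\omega_1$ and $\omega_2$ come from the two factors. As $T\otimes T$ is closed,
\begin{equation}\label{square}
\langle T\otimes T,\Psi^*\tau_\epsilon\rangle=\delta^2 .
\end{equation}

Fix $r>0$ smaller than the injectivity radius of $X_1$, and put
$$
N_m=\{(x,y)\in X_\infty\times X_\infty:\ d_m(p_m(x),p_m(y))<r\}.
$$
A point $(x,y)$ of $N_1$ belongs to $N_m$ exactly when the short geodesic from $p_1(x)$ to $p_1(y)$, lifted from $p_m(x)$, ends at $p_m(y)$. This condition is locally constant, so $N_m$ is open and closed in $N_1$. A ball of radius $r$ in $X_m$ injects into $X_1$, hence
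$$
(\nu\otimes\nu)(N_m)\leq 1/D_m .
$$

Each $N_m$ is a neighborhood of the diagonal. Since $\Phi$ is injective and $X_\infty$ is compact, the preimage under $\Psi$ of the closed $\epsilon$-neighborhood of the diagonal lies in $N_m$ once $\epsilon$ is small enough. Fix $\epsilon_0$ for which this holds with $m=1$ and the $\epsilon_0$-neighborhood is tubular. Given $m$, choose $\epsilon<\epsilon_0$ for which it holds with $m$.

By uniqueness of the Thom class, $\tau_{\epsilon_0}-\tau_\epsilon=d\theta$ with $\theta$ supported in the $\epsilon_0$-neighborhood. The form $\Psi^*\theta$ has compact support in $N_1$, so $\mathbf 1_{N_m}\Psi^*\theta$ is again a test form. Using \eqref{square} we obtain
$$
\delta^2=\langle T\otimes T,\mathbf 1_{N_m}\Psi^*\tau_\epsilon\rangle
=\langle T\otimes T,\mathbf 1_{N_m}\Psi^*\tau_{\epsilon_0}\rangle\leq\frac{C}{D_m},
$$
where $C$ depends only on $\Phi$ and $\epsilon_0$. Letting $m\to\infty$ gives $\delta=0$, a contradiction.
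\end{proof}

\begin{remark}
The proof uses the saturated decomposition of a neighborhood of the diagonal given by the sets $N_m$. A general lamination has no such decomposition, and the argument does not apply to it.
\end{remark}

\end{document}
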